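\documentclass[12pt,a4paper]{article}
\usepackage[scale={.75,.8}]{geometry}
\usepackage{amsmath,amssymb,cite}
\newcommand{\pa}{\partial}
\newcommand{\cA}{{\cal A}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cY}{{\cal Y}}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\begin{center}
{\LARGE Sequestering and positive soft masses\\[2mm] in six-dimensional brane-world supergravity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We couple chiral and vector multiplets at the fixed points of $T^2/\ZZ_N$ to six-dimensional $(1,0)$ supergravity with any number of tensor multiplets, to all orders in the fermions. Each brane chiral multiplet may have an arbitrary $R$-charge and an arbitrary coupling to the tensor scalars. We integrate out the Kaluza-Klein modes and obtain the tree-level K\"ahler potential to all orders in the brane fields. The K\"ahler potential of Falkowski, Lee and L\"udeling is a special case. In contrast to that case, a superconformal visible brane is exactly sequestered, and brane-to-brane masses can have either sign. We construct Minkowski vacua with stabilized moduli and pure $F$-term breaking in which the squark and slepton masses squared are positive and flavour universal.
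\end{abstract}

\section{Introduction}

In four-dimensional (4d) supergravity the soft scalar masses are set by the terms in $\Omega=e^{-K/3}$ that connect visible fields to the supersymmetry breaking sector. Nothing in 4d fixes the sign or the flavour structure of these contact terms. They become calculable when the two sectors live on different branes, because they can then arise only from the exchange of bulk fields.

In minimal 5d supergravity there are no contact terms at tree level, a property known as sequestering \cite{rs}. With more extra dimensions sequestering is generally lost \cite{adgt,kms}. The 6d case was worked out by Falkowski, Lee and L\"udeling \cite{fll}. They coupled branes on $T^2/\ZZ_2$ to supergravity with one tensor multiplet, up to four-fermion terms, and found
\begin{equation}\label{fllK}
\Omega^3\propto(\tau+\bar\tau)(S+\bar S)\Big(T+\bar T-\sum_a k_a(q_a,\bar q_a)\Big),
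\end{equation}
where $q_a$ are the fields on brane $a$. They concluded that the moduli couplings are unique and that $K$ is not sequestered. If a hidden brane $F$-term dominates, eq.~\eqref{fllK} gives $m^2=-2m_{3/2}^2$. Their scenario with positive masses therefore needs a hidden $D$-term.

We show here that eq.~\eqref{fllK} belongs to a much larger family, and we solve for the whole family. Take $n_T\geq0$ tensor multiplets and any orbifold $T^2/\ZZ_N$, $N=2,3,4,6$. The bulk induces on each fixed locus a 4d Weyl multiplet and $n_T+1$ linear multiplets $L^I$. A brane is specified by a function $\Omega_a$ of the $L^I$ and of its own fields. Our main result is
\begin{equation}\label{main}
3\,\Omega=\mathop{\rm ext}_{l}\Big[\frac{\tau+\bar\tau}{l\cdot l}+l^I(T_I+\bar T_I)-\sum_a\Omega_a(l,q_a,\bar q_a)\Big].
\end{equation}
The extremum is over a real vector $l^I$, and the dot is the $SO(1,n_T)$ product. Two consequences follow. First, a brane whose action does not contain $L^I$ is exactly sequestered, whatever the number of moduli. Second, a hidden brane with a linear superpotential and no coupling to the tensor scalars gives a visible field of $R$-charge $r$ the mass
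\begin{equation}\label{intromass}
m^2=\big(1-\tfrac32r\big)\,m_{3/2}^2
\end{equation}
when the $T_I$ are heavy. This holds even if the visible kinetic terms depend on the tensor scalars in a flavour violating way.

Several works have extended ref.~\cite{fll}. Its Noether construction was carried over to gauged supergravity in ref.~\cite{lee}, where the $D$-term of the gauged $U(1)_R$ yields soft masses of either sign. Parameswaran and Schmidt \cite{ps} proposed more general brane couplings, including four-fermion terms, by casting the bulk fields at the brane in 4d form. They assume that transverse derivatives vanish there, and they do not integrate out the Kaluza-Klein (KK) modes. An $N=1$ superfield form of the bulk action, and brane Fayet-Iliopoulos terms built from its linear multiplet, appear in ref.~\cite{abe}. All these works have $n_T=1$. General $n_T$ is treated in ref.~\cite{dgkl}, but there the branes are introduced after a reduction to 5d. In 5d models with several moduli, contact terms are known to come from eliminating heavy vector multiplets \cite{fived}. Eq.~\eqref{main} has a similar structure, although the branes here have codimension two.

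Our treatment is classical and keeps two derivatives. We do not address anomaly cancellation. The bulk hyper- and vector multiplets that it requires are not sourced by our branes and, as in ref.~\cite{fll}, stay at their vacuum values.

Section~\ref{s2} constructs the brane action and Section~\ref{s3} derives eq.~\eqref{main}. Soft masses are computed in Section~\ref{s4}, and the vacua are constructed in Section~\ref{s5}. Section~\ref{s6} concludes. The component formula that we need is derived in the Appendix.

\section{Bulk-brane action}\label{s2}

The bulk bosons are the metric, $n_T+1$ two-forms with field strengths $H^I$, and scalars $v^I$ with $v\cdot v=1$, $v^0>0$ \cite{romans}. In units $M_6=1$ their equations follow from
\begin{equation}\label{bulk}
e^{-1}\cL_{\rm bulk}=\tfrac12R+\tfrac12\pa_Mv\cdot\pa^Mv-\tfrac1{24}G_{IJ}H^I_{MNP}H^{J\,MNP},
\qquad G_{IJ}=2v_Iv_J-\eta_{IJ},
\end{equation}
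together with the duality condition $G_{IJ}{*H^J}=\eta_{IJ}H^J$.

We use three facts from Section 5 of ref.~\cite{dlt}. The first is that the complete theory has a locally supersymmetric action. The second is that its solutions define a superspace with closed three-forms $H^I$, obeying
\begin{equation}\label{constr}
T_{\hat\alpha i\,\hat\beta j}{}^{\hat a}\propto\epsilon_{ij}\Gamma^{\hat a}_{\hat\alpha\hat\beta},\qquad
H^I_{\hat\alpha i\,\hat\beta j\,\hat\gamma k}=0,\qquad
H^I_{\hat a\,\hat\alpha i\,\hat\beta j}\propto v^I\epsilon_{ij}(\Gamma_{\hat a})_{\hat\alpha\hat\beta}.
\end{equation}
Here hats mark 6d tangent indices, and $i,j,k$ are $SU(2)_R$ indices. The third is that, up to higher fermion terms, $\delta\psi_M$ is $D_M\epsilon$ plus a constant multiple of $v_IH^I_{MNP}\Gamma^{NP}\epsilon$.

The orbifold generator is a transverse rotation by $2\pi/N$, combined with an $SU(2)_R$ rotation such that four supercharges are invariant. We build the brane action in four steps.

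\begin{enumerate}
\item {\it Induced geometry.} The two transverse frame vectors and four of the eight spinorial ones acquire phases $e^{\pm2\pi i/N}$. A fixed locus in superspace thus has dimension $4|4$. Its tangent space is spanned by the invariant vectors $E_c$, $E_\alpha$, $\bar E_{\dot\alpha}$.

By eq.~\eqref{constr}, the bosonic part of $\{E_\alpha,\bar E_{\dot\alpha}\}$ is proportional to $\sigma^c_{\alpha\dot\alpha}E_c$. Both $E_\alpha$ carry the same $SU(2)_R$ index, so $\{E_\alpha,E_\beta\}$ has no bosonic part. Write $\{E_\alpha,E_\beta\}=c_{\alpha\beta}{}^{\dot\gamma}\bar E_{\dot\gamma}$ modulo $E_\gamma$. The bosonic part of the Jacobi identity for $E_\alpha,E_\beta,E_\gamma$ is $c_{(\alpha\beta}{}^{\dot\gamma}\sigma^c_{\gamma)\dot\gamma}=0$, which forces $c_{\alpha\beta}{}^{\dot\gamma}=0$.

Hence the $E_\alpha$ close among themselves. This is the defining constraint of 4d $N=1$ conformal supergravity, all other constraints being conventional \cite{gsw}. The fixed locus therefore carries a Weyl multiplet.

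\item {\it Induced linear multiplets.} The pull-back of $H^I$ is closed. Its purely spinorial components vanish, $H^I_{c\alpha\beta}=0$, and $H^I_{c\alpha\dot\alpha}\propto v^I(\sigma_c)_{\alpha\dot\alpha}$. These are the constraints of a real linear multiplet $L^I$ of Weyl weight two \cite{bgg}. In the frame induced by the 6d Einstein metric $L^I=v^I$. The vector component $h^I_\mu$ is the 4d dual of $H^I_{\mu\nu\rho}$.

\item {\it Brane invariants.} Place on brane $a$ vector multiplets and chiral multiplets $Q^i$ of Weyl weight $\Delta_i$, that is, of $R$-charge $r_i=2\Delta_i/3$. Take
\begin{equation}\label{brane}
\cL_a=\big[\Omega_a(L,Q,\bar Q)\big]_D+\Big(\big[W_a(Q)+\tfrac14f_a(Q)\,{\cal W}^\alpha{\cal W}_\alpha\big]_F+{\rm h.c.}\Big),
\end{equation}
with the usual gauge covariantization. The functions are gauge invariant. $\Omega_a$ is real, $R$-neutral and of weight two, while $W_a$ and $f_a$ have weights three and zero. The superconformal $D$- and $F$-densities contain all fermionic terms. The surviving 6d symmetries act on the fixed locus as 4d superconformal and two-form gauge transformations, so $S_a=\int d^4x\,\cL_a$ is invariant under them.

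\item {\it Invariance of the sum.} The first two steps used the bulk field equations $E_\varphi=0$. Off shell the supersymmetry variation of $S_a$ is therefore of the form $\int d^6x\,X_a^\varphi E_\varphi$, with $X_a^\varphi$ supported on brane $a$. We cancel it by adding $\delta'\varphi=-\sum_aX_a^\varphi$ to the bulk transformations. What remains is $\sum_b\delta'S_b$. The terms with $a\neq b$ vanish because the branes are disjoint. The terms with $a=b$ are proportional to $\delta^2(0)$ or its derivatives. These are pure power divergences, and they vanish in the analytic regularization used for thin branes \cite{gw}. We adopt this regularization throughout.
\end{enumerate}

For $n_T=1$ the invariance holds without any regularization. The bulk then has an off-shell formulation \cite{offshell}. Its superspace obeys the first constraint in eq.~\eqref{constr} and contains a dilaton superfield $\Phi$. In a null basis with $L\cdot L=L^1L^2$, we set $L^{1,2}=e^{\pm\Phi}$ in the Einstein frame. A $D$-density is invariant whether or not its arguments are linear, so each $S_a$ is invariant by itself.

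We also need the $U(1)_R$ connection $A_\mu$ of the induced Weyl multiplet. It is defined by $\delta\psi_\mu=(\nabla_\mu-iA_\mu)\epsilon+\gamma_\mu\zeta$, where $\zeta$ is the $S$-supersymmetry parameter. The invariant spinor has charge $1/2$ under the transverse spin connection $\omega_\mu\equiv\omega_\mu{}^{56}$. On this spinor the $H$-term in $\delta\psi_\mu$ is a multiple of $v\cdot h_\mu\,\epsilon$, modulo $\gamma_\mu\zeta$. With a suitable orientation the bosonic part of $A_\mu$ is thus
\begin{equation}\label{Amu}
A_\mu=\tfrac12\omega_\mu+c\;v\cdot h_\mu .
\end{equation}
We will find $c=1/2$. The $R$-symmetry of the brane is the local rotation of the transverse plane.

For fields of a common weight $\Delta$, the kinetic function is
\begin{equation}\label{quad}
\Omega_a=\rho^{\,1-\Delta}\,z_{i\bar\jmath}(v)\,Q^i\bar Q^{\bar\jmath}+\dots,\qquad L^I=\rho\,v^I,
\end{equation}
where $z$ is any positive matrix function. For a single field, eq.~\eqref{comp} gives the kinetic term $-z|{\cal D}Q|^2$ with
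\begin{equation}
{\cal D}_\mu Q=\pa_\mu Q-\tfrac i2\Big[r\,\omega_\mu+\big(1-\tfrac r2\big)\,v\cdot h_\mu+h^I_\mu\,\pa_I\log z\Big]Q .
\end{equation}
The coupling of ref.~\cite{fll} is the case $n_T=1$, $r=0$, $z=e^{-\Phi}$. Local supersymmetry alone therefore makes the moduli couplings neither unique nor universal.

The constant brane superpotential of ref.~\cite{fll} is not of the form \eqref{brane}. It involves the component $g_{55}$ at the fixed point, which changes under diffeomorphisms that preserve that point. We keep these diffeomorphisms unbroken.

\section{Low energy effective supergravity}\label{s3}

A two-derivative $N=1$ supergravity can be identified from its bosonic Lagrangian, which we now compute. We write
\begin{equation}\label{metric}
ds^2=g_{\mu\nu}(x)dx^\mu dx^\nu+g_{mn}(x)\,(dy^m+\beta^m_\mu dx^\mu)(dy^n+\beta^n_\nu dx^\nu).
\end{equation}
The metric $g_{mn}$ is parametrized by the area $\cA$ of the orbifold and the shape $\tau=\tau_2+i\tau_1$. For $N>2$ the shape is a constant. We set $u=\tau+\bar\tau$. The vectors $\beta^m_\mu(x,y)$ have no zero mode and vanish at the fixed points. Up to total derivatives and the squared field strength of $\beta$, the Einstein term is
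\begin{equation}\label{adm}
\tfrac12\big(R_4-\Theta_{\mu mn}\Theta^{\mu mn}+\Theta_\mu\Theta^\mu\big),\qquad
\Theta_{\mu mn}=\tfrac12\pa_\mu g_{mn}-\pa_{(m}\beta_{n)\mu},
\end{equation}
where $\Theta_\mu=g^{mn}\Theta_{\mu mn}$.

\subsection{Zero modes}

First omit the branes and set $\beta=0$. The duality condition expresses $H^I_{\mu56}$ through $h^I_\mu$, so only $B^I_{\mu\nu}$ is independent. As usual for self-dual fields, its kinetic term is twice the corresponding term in eq.~\eqref{bulk}. The reduced Lagrangian is
\begin{equation}\label{zero}
e^{-1}\cL_{\rm zm}=\cA\Big[\tfrac12R_4+\tfrac14(\pa\log\cA)^2-\frac{|\pa\tau|^2}{u^2}+\tfrac12\pa v\cdot\pa v+\tfrac12G_{IJ}h^Ih^J\Big].
\end{equation}

We claim that its superconformal form is
\begin{equation}\label{P0}
\cL_0=[P]_D,\qquad P=-\frac{|Y|^2(\tau+\bar\tau)}{L\cdot L},
\end{equation}
where $Y$ is chiral of weight three. To check this, fix dilatations by $L\cdot L=1$ and identify $\cA=|Y|^2u$. Then
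\begin{equation}
P-L^IP_I=-3\cA,\qquad P_I=2\cA v_I,\qquad P_{IJ}=2\cA\,(\eta_{IJ}-4v_Iv_J).
\end{equation}
Define $p_\mu$ by
\begin{equation}
\frac{D_\mu Y}{Y}+\frac{\pa_\mu\tau}{u}=\tfrac12\pa_\mu\log\cA+ip_\mu,\qquad
p_\mu=\omega^0_\mu-2A_\mu,\qquad \omega^0_\mu=\pa_\mu\arg Y+\frac{\pa_\mu\tau_1}{2\tau_2}.
\end{equation}
Here $\omega^0_\mu$ is the transverse spin connection at $\beta=0$, with $\arg Y$ the angle of the transverse frame. The $F$-components of $Y$ and $\tau$ vanish by their own equations. Divided by $\cA$, the four terms of eq.~\eqref{comp} are
\begin{align}
&\tfrac12R_4, && \tfrac14(\pa\log\cA)^2+p^2-|\pa\tau|^2/u^2,\nonumber\\
&\tfrac12\pa v\cdot\pa v-\tfrac12h\cdot h+2(v\cdot h)^2, && 2\,p\;v\cdot h .
\end{align}
Their sum is
\begin{equation}\label{L0}
\cL_0=\cL_{\rm zm}+4e\cA\,(A_\mu-A^0_\mu)^2,\qquad A^0_\mu=\tfrac12\big(\omega^0_\mu+v\cdot h_\mu\big).
\end{equation}
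Eliminating $A_\mu$ gives eq.~\eqref{zero}, as claimed.

For $y$-independent fields the induced Weyl multiplet is that of the reduced theory. Comparing $A^0_\mu$ with eq.~\eqref{Amu} thus gives $c=1/2$. For $n_T=1$ this is the connection obtained in ref.~\cite{ps} directly from the 6d transformation rules.

\subsection{Kaluza-Klein modes}

Count 4d derivatives, brane gauge couplings and superpotentials as first order, and the brane scalars as order zero. Each $\cL_a$ then starts at second order. At order zero, the flat orbifold with constant $v$ is therefore a solution for any values of the brane scalars.

A KK field of second order can enter the second order action only linearly, and it drops out because we expand around a solution. Only first order KK fields matter. The brane action supplies first order sources only through $\omega_\mu$ and $h^I_\mu$, so these fields are 4d vectors. In the metric they are the $\beta^m_\mu$ of eq.~\eqref{metric}. The squared field strength of $\beta$ is then of fourth order.

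Consider first the two-forms. A source for a self-dual field appears in its Bianchi identity \cite{dght}:
\begin{equation}\label{bianchi}
\eta_{IJ}\,dH^J\propto\sum_a\delta^2(y-y_a)\,dy^5\wedge dy^6\wedge dJ_{aI},\qquad
J^\mu_{aI}=\frac1e\frac{\delta S_a}{\delta h^I_\mu}.
\end{equation}
The $\mu\nu\rho m$ component has no source. At first order it says that $H^I_{\mu\nu\rho}$ is independent of $y$. By duality, so is $H^I_{\mu56}$. The $\mu\nu56$ component, integrated over the orbifold, is the equation for $B^I_{\mu\nu}$ that follows from $\cL_{\rm zm}+\sum_a\cL_a$. Its non-constant part determines $H^I_{\mu\nu m}$, which is of second order. Hence $H^I$ has no first order KK part, and its contribution to all the field equations is the one contained in $\cL_{\rm zm}+\sum_a\cL_a$. This is the advantage of keeping the linear multiplets as variables.

Now consider $\beta$. In eq.~\eqref{adm} the terms linear in $\beta$ integrate to zero. Integrating the quadratic terms by parts over the orbifold gives
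\begin{equation}
\int\Big[\pa_{(m}\beta_{n)}\pa^{(m}\beta^{n)}-(\pa_m\beta^m)^2\Big]=\frac12\int({\rm curl}\,\beta)^2,\qquad
{\rm curl}\,\beta_\mu=\varepsilon^{mn}\pa_m\beta_{n\mu}.
\end{equation}
The branes feel $\beta$ only through $\omega_\mu=\omega^0_\mu+\frac12{\rm curl}\,\beta_\mu$, where we have fixed the sign of $\varepsilon^{mn}$. By eq.~\eqref{Amu}, $A_\mu=A^0_\mu+a_\mu(y)$ with $a_\mu=\frac14{\rm curl}\,\beta_\mu$. Thus $a_\mu$ is an arbitrary function on the orbifold with zero mean. Omitting the factor $e$,
\begin{equation}
\cL=\cL_{\rm zm}-4\int a^2+\sum_b\cL_b\big(A^0+a(y_b)\big).
\end{equation}

We impose the zero mean by adding $8\bar a^\mu\int a_\mu$, with a $y$-independent multiplier $\bar a_\mu$. Then
\begin{equation}\label{mult}
\cL=\cL_{\rm zm}+4\cA\,\bar a^2-4\int(a-\bar a)^2+\sum_b\cL_b\big(A^0+a(y_b)\big),
\end{equation}
and $a(y)$ is now unconstrained. Away from the branes its equation is $a=\bar a$.

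To see what happens at a brane, spread it over a disc of area $1/\lambda$, so that $\lambda=\delta^2(0)$. Inside the disc put $a=\bar a+w$. Eliminating $w$ replaces $\cL_b(A)$, at $A=A^0+\bar a$, by
\begin{equation}
\mathop{\rm ext}_w\Big[\cL_b(A+w)-\frac{4w^2}{\lambda}\Big]=\cL_b(A)+\frac{\lambda}{16}\Big(\frac{\pa\cL_b}{\pa A}\Big)^2+O(\lambda^2).
\end{equation}
The corrections involve a single brane and do not depend on $\cA$. They are the local power divergences that our regularization sets to zero. With a cutoff they would be cancelled by $\delta^2(0)$ counterterms, as in refs.~\cite{mp,fll}.

What remains of eq.~\eqref{mult} is $\cL_{\rm zm}+4\cA(A-A^0)^2+\sum_b\cL_b(A)$, with one auxiliary vector $A_\mu$ common to all branes. The coefficient $4\cA$ came here from the 6d Einstein term. It equals the coefficient in eq.~\eqref{L0}, which came independently from 4d superspace. We conclude that
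\begin{equation}\label{eff}
\cL_{\rm eff}=\Big[-\frac{|Y|^2(\tau+\bar\tau)}{L\cdot L}\Big]_D+\sum_a\cL_a .
\end{equation}
No expansion in the brane fields has been made.

\subsection{K\"ahler potential}

To pass to chiral multiplets, let $L^I$ be unconstrained and add $-[L^It_I]_D$, with $t_I=T_I+\bar T_I$. In the gauge $L\cdot L=1$ the equation of $L^I$ reads
\begin{equation}
t_I=2\cA\,v_I+\sum_a\pa\Omega_a/\pa L^I .
\end{equation}
Now write $Y=C^3$, $Q^i=C^{\Delta_i}q^i$ and $L^I=|C|^2l^I$. By homogeneity and $R$-neutrality, the $D$-term becomes $-3[|C|^2\Omega]_D$ with $\Omega$ given by eq.~\eqref{main}. The superpotential is $W=\sum_aW_a(q_a)$, and the gauge kinetic functions are $f_a(q_a)$. This establishes the main result. We note some of its properties.

\begin{enumerate}
\item Write $l=\rho v$ and $|t|=\sqrt{t\cdot t}$. Without brane matter the extremum lies at
\begin{equation}\label{l0}
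v_0=\frac{t}{|t|},\qquad\rho_0^3=\frac{2u}{|t|},\qquad\Omega_0=\frac{u}{\rho_0^2}=\Big(\frac{u\;t\cdot t}{4}\Big)^{1/3}.
\end{equation}
It is a non-degenerate minimum, see eq.~\eqref{polar}. So eq.~\eqref{main} defines $\Omega$ uniquely when the $\Omega_a$ are small.

\item For $n_T=1$, $\Delta=0$ and $\Omega_a=l^2k_a(q,\bar q)$ in the null basis, the extremum gives $\Omega^3=u\,t_1(t_2-\sum_ak_a)$. This is eq.~\eqref{fllK}, with $S=T_1$ and $T=T_2$.

\item The K\"ahler metric of the fields in eq.~\eqref{quad} is
\begin{equation}\label{Z}
Z=\rho_0^{1-\Delta}z(v_0)/\Omega_0\;\propto\;u^{-r/2}\,|t|^{\,r/2-1}\,z(t/|t|).
\end{equation}
It is always homogeneous of degree $-1$ in $(u,t_I)$. This can be tested against heterotic orbifolds. A state with twist $1/2$ and net oscillator number $k$ in a given plane has $Z\propto t_2^{-1/2-k}u^{-1/2+k}$ \cite{il}. This is of the form \eqref{Z}, with $r=1-2k$ and $z$ a power of $e^\Phi$. It cannot be obtained from eq.~\eqref{fllK}.

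\item On $T^2/\ZZ_2$ the action \eqref{eff} is invariant under $SL(2,\ZZ)$, even with brane superpotentials. Indeed, $Y$ can be transformed so that $|Y|^2u$ is unchanged, and $\cL_a$ contains neither $Y$ nor $\tau$.
\end{enumerate}

\section{Gravity mediated supersymmetry breaking}\label{s4}

Suppose that the function $\Omega_V$ of the visible brane does not depend on $L^I$. This is the case for canonical fields with $r=2/3$, a cubic superpotential and gauge interactions. Then $\Omega_V$ can be taken out of the extremum in eq.~\eqref{main}:
\begin{equation}\label{seq}
\Omega=\Omega_{\rm hid}(T,\tau,q_H)-\tfrac13\Omega_V(q_V,\bar q_V).
\end{equation}
Such a brane is exactly sequestered. It has no tree-level soft terms, for any $n_T$, any hidden branes and any superpotential for the moduli.

For a general visible brane of the form \eqref{quad}, stationarity in $l$ gives
\begin{equation}
\Omega=\Omega_{\rm hid}-\tfrac13\cY_{i\bar\jmath}\,q^i\bar q^{\bar\jmath}+\dots,\qquad \cY=\rho^{1-\Delta_V}z_V(v).
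\end{equation}
Here $l=\rho v$ is the extremum in the absence of visible fields. In a Minkowski vacuum without $D$-terms, the soft mass matrix of the canonical fields is \cite{kl93}
\begin{equation}\label{softgen}
m_V^2=-F^A\bar F^{\bar B}\;\cY^{-1/2}\big(\pa_A\pa_{\bar B}\cY-\pa_A\cY\,\cY^{-1}\pa_{\bar B}\cY\big)\cY^{-1/2}.
\end{equation}

Let the hidden brane carry a field $X$ near the origin, with $\Omega_H=\rho^{1-\Delta_H}z_H(v)|X|^2$. Its canonical normalization is $|\hat X|^2=\Omega_H(l_0)/\Omega_0$. Put $\rho=\rho_0e^\varsigma$, and let $d$ be normal coordinates around $v_0$ on the hyperboloid $v\cdot v=1$. The bulk terms of eq.~\eqref{main} become
\begin{equation}\label{polar}
\Omega_0\big(e^{-2\varsigma}+2e^\varsigma\cosh|d|\big)=\Omega_0\big(3+3\varsigma^2+|d|^2+\dots\big).
\end{equation}
Define the gradients on the hyperboloid
\begin{equation}
\gamma_H=\nabla\log z_H,\qquad\gamma_V=z_V^{-1/2}(\nabla z_V)z_V^{-1/2},
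\end{equation}
and let $\langle\,,\rangle$ be its positive metric. The hidden brane adds $-\Omega_0|\hat X|^2[1+(1-\Delta_H)\varsigma+\langle\gamma_H,d\rangle]$ to eq.~\eqref{polar}. To order $|X|^2$ the extremum therefore moves to
\begin{equation}
\varsigma=\tfrac16(1-\Delta_H)|\hat X|^2,\qquad d=\tfrac12\gamma_H|\hat X|^2 .
\end{equation}
At $X=0$ the shape modulus enters $\cY$ only through $\rho_0\propto u^{1/3}$. For $X=0$ and $F^{T_I}=0$, eq.~\eqref{softgen} then gives
\begin{equation}\label{soft}
m_V^2=\frac{1-\Delta_V}{3}\,\frac{|F^\tau|^2}{u^2}
-\Big[\frac{(1-\Delta_V)(1-\Delta_H)}{6}+\frac12\langle\gamma_V,\gamma_H\rangle\Big]|\hat F^X|^2 .
\end{equation}
The vacuum energy vanishes when $|F^\tau|^2/u^2+|\hat F^X|^2=3m_{3/2}^2$.

For $\Delta_V=\Delta_H=0$ and $z_V=z_H=e^{-\Phi}$ the bracket equals $2/3$, and we recover the result of ref.~\cite{fll}. The bracket is a positive definite pairing of the charges $(1-\Delta,\gamma)$ of the two branes. The negative mass of ref.~\cite{fll} thus reflects the fact that both branes were given the same charges.

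Eq.~\eqref{soft} also yields a converse to eq.~\eqref{seq}. The bracket vanishes for every hidden brane and every $v_0$ only if $\Delta_V=1$ and $z_V$ is constant.

\section{Moduli stabilization}\label{s5}

We now construct vacua in which eq.~\eqref{soft} applies and is positive. We combine a tuned racetrack with a Polonyi field held near the origin by a quartic term. Both devices are taken from 4d model building \cite{strong}.

A linear superpotential on the hidden brane requires $\Delta_H=3$. We choose
\begin{equation}\label{hid}
W_H=\varepsilon\mu X,\qquad\Omega_H=\Lambda^2\rho\,\big(s-\tfrac14s^2\big),\qquad s=\frac{z_H(v)|X|^2}{\Lambda^2\rho^3}.
\end{equation}
Bulk gauge fields have kinetic terms linear in $v^I$ \cite{sagnotti}, so their gauge kinetic functions are linear in $T_I$. As in ref.~\cite{fll}, we assume that gaugino condensation generates a sum of exponentials multiplied by $\eta(i\tau)^{-2}$. We take
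\begin{equation}\label{Wnp}
W_{\rm np}=\eta(i\tau)^{-2}\,e^{-a_*\cdot\delta T}\Big[\varepsilon+\sum_{J=0}^{n_T}\big(1-e^{-a_J\cdot\delta T}\big)^2\Big],\qquad\delta T=T-T_0 .
\end{equation}
The vectors $a_*$, $a_J$ and $t_0=T_0+\bar T_0$ lie in the forward cone, and the $a_J$ form a basis. The matrix $M=2\sum_Ja_Ja_J^T$ is then invertible. The parameters $\varepsilon$ and $\Lambda$ are small. One may choose $T_0$ at large volume, and multiply $W_H+W_{\rm np}$ by a small constant so that all masses lie below the KK scale.

Set $\delta T=\varepsilon\xi$ and $X=\Lambda\chi$. By eq.~\eqref{main},
\begin{equation}
K=K_0+\Lambda^2\frac{\rho_0}{\Omega_0}\big(s-\tfrac14s^2\big)+O(\Lambda^4),\qquad K_0=-3\log\Omega_0,
\end{equation}
with $s$ evaluated at $l_0$. Hence $K_{X\bar X}=z_H(1-s)/u+O(\Lambda^2)$, while $K_X$ and the mixing of $X$ with the moduli are $O(\Lambda)$. The superpotential and its first derivatives are $O(\varepsilon)$. It follows that, for $s<1$, the rescaled potential $V/\varepsilon^2$ is analytic in $(\xi,\chi,\tau,\mu,\varepsilon,\Lambda)$ near $\varepsilon=\Lambda=0$. At $\varepsilon=\Lambda=0$ it equals
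\begin{equation}\label{Vlim}
\frac{V}{\varepsilon^2}=\frac{4}{t_0\cdot t_0}\Big[U(\tau)+\frac{\|M\xi-a_*+\pa_TK_0\|^2}{u|\eta|^4}+\frac{\mu^2}{z_H(1-s)}\Big].
\end{equation}
The norm is taken with the inverse K\"ahler metric at $T_0$, and
\begin{equation}
U=\frac{|g|^2-3}{u|\eta|^4},\qquad g=bE_2-1,\qquad b=\frac{\pi u}{6}.
\end{equation}
The Eisenstein series $E_2$ and $E_4$ are defined in the Appendix. The last two terms of eq.~\eqref{Vlim} have a non-degenerate minimum at $\xi=M^{-1}(a_*-\pa_TK_0)$, $\chi=0$. Their value there does not depend on $\tau$.

For $N>2$ the shape is frozen at a self-dual point, where $g=0$. For $N=2$ we need a non-degenerate minimum of $U$. Potentials of this type are familiar from heterotic models \cite{filq}, and in our case the minimum can be established analytically. The identities \eqref{ram} give $u\pa_\tau g=b^2E_4-g-g^2$ and $u\pa_\tau\bar g=\bar g+1$. Therefore
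\begin{equation}\label{dU}
\pa_\tau U=\frac{b^2E_4\,\bar g-2g}{u^2|\eta|^4}.
\end{equation}

Take $\tau$ real with $5/4\leq b\leq\sqrt2$. Then $e^{-2\pi\tau}=e^{-6b}<5.6\times10^{-4}$, and the series give
\begin{equation}
0.98<E_2<1,\qquad1<E_4<1.14,\qquad-0.9<dE_4/db<0 .
\end{equation}
On this interval $0<g<\sqrt2-1$. The function $b^2E_4$ has positive derivative, and it passes from below $1.8$ to above $2$. So it equals $2$ at exactly one point. By eq.~\eqref{dU} this point is stationary, with $\pa_{\tau_2}^2U>0$.

The mixed second derivative vanishes because $U$ is even in $\tau_1$. From $\pa_{\tau_1}U=-2\,\im\pa_\tau U$ we find, at the same point,
\begin{equation}
\pa_{\tau_1}^2U=\frac{2\,\big(4bE_2'-b^2gE_4'\big)}{u^2|\eta|^4}>0 .
\end{equation}
The sign follows because $E_2'>0$ and $E_4'<0$ for real $\tau$, term by term.

For every $N$, eq.~\eqref{Vlim} thus has a minimum with positive definite Hessian. Define $\kappa=3-|g|^2$ there. Then $\kappa=3$ for $N>2$, and $2\sqrt2<\kappa<3$ for $N=2$. The vacuum energy vanishes at $\mu^2=\kappa z_H/(u|\eta|^4)$, and its derivative with respect to $\mu$ is non-zero. By the implicit function theorem, for all sufficiently small $\varepsilon,\Lambda>0$ there is a value of $\mu$ at which the exact potential has a Minkowski minimum. All real components of $T_I$ and $X$, and of $\tau$ when it is dynamical, are massive there.

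As $\varepsilon,\Lambda\to0$ we have $\chi\to0$ and
\begin{equation}
\frac{F^{T_I}}{m_{3/2}}\to0,\qquad\frac{|F^\tau|^2}{u^2m_{3/2}^2}\to3-\kappa,\qquad\frac{|\hat F^X|^2}{m_{3/2}^2}\to\kappa .
\end{equation}
The ratio of eq.~\eqref{softgen} to $m_{3/2}^2$ is analytic in $\varepsilon$ and $\Lambda$. It is even in $\Lambda$ because the model depends only on $\Lambda^2$. Inserting $\Delta_H=3$ in eq.~\eqref{soft}, we obtain
\begin{equation}\label{final}
m_V^2=m_{3/2}^2\Big[1-\tfrac32r_V-\frac\kappa2\langle\gamma_V,\gamma_H\rangle+O(\varepsilon,\Lambda^2)\Big].
\end{equation}
Two cases are of particular interest.

\begin{enumerate}
\item {\it Constant $z_H$.} Then $\gamma_H=0$, and eq.~\eqref{final} reduces to eq.~\eqref{intromass} for any matrix $z_V(v)$. If quarks and leptons have generation independent $R$-charges below $2/3$, their scalar partners have positive and flavour universal masses squared. The visible multiplets of ref.~\cite{fll} receive $+m_{3/2}^2$ instead of $-2m_{3/2}^2$. The charges in a Yukawa coupling add up to two, so the three soft masses squared add up to zero. The Higgs soft masses squared are therefore negative in this case.

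\item {\it Opposite dilaton couplings.} For $n_T\geq1$ take a forward null vector $n$, and set $z_V=n\cdot v$ and $z_H=1/(n\cdot v)$. Since $|\nabla\log(n\cdot v)|^2=1-n\cdot n/(n\cdot v)^2=1$, we have $\langle\gamma_V,\gamma_H\rangle=-1$. Give all visible fields $r=2/3$, which allows any gauge invariant cubic superpotential. Every visible scalar, including the Higgs fields, then has $m^2=\frac\kappa2m_{3/2}^2$ at leading order. The vacuum is a strict local minimum in the moduli, hidden and visible directions. Universality here rests on the choice of a common $z_V$.
\end{enumerate}

\section{Conclusions}\label{s6}

A brane of codimension two sees 6d $(1,0)$ supergravity as 4d conformal supergravity with $n_T+1$ linear multiplets. This gives brane actions with arbitrary $R$-charges and dilaton couplings, complete in the fermions, on all orbifolds $T^2/\ZZ_N$. In terms of the linear multiplets, the tree-level effective action is the sum of a bulk term and one term for each brane. All contact terms arise in passing to chiral moduli, and they are given by eq.~\eqref{main}.

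The absence of sequestering and the negative brane-to-brane masses found in ref.~\cite{fll} are thus properties of one choice of brane couplings. Other choices give exact sequestering, or positive universal masses in a stabilized Minkowski vacuum with no $D$-term, flux or gauging.

We have not shown that eq.~\eqref{brane} exhausts the consistent couplings. The superpotential \eqref{Wnp} is an input, and we have not derived it from an anomaly-free bulk spectrum. Since the brane $R$-symmetry is a local Lorentz rotation, its anomalies must also cancel in a quantum theory. This should constrain the charges that enter eq.~\eqref{final}.

\appendix
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}
\section{Notation and conventions}

The spacetime signature is mostly plus. The indices $M,N,P$ are 6d, $\mu,\nu,\rho$ are 4d, and $m,n$ are transverse. The indices $I,J$ are contracted with $\eta_{IJ}={\rm diag}(1,-1,\dots,-1)$, except in the null basis used for $n_T=1$. Integrals written without a measure are over the orbifold, with its area element.

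For chiral multiplets $Z^A$ of $R$-charge $r_A$, the bosonic part of a superconformal $D$-density is \cite{fvp}
\begin{equation}\label{chiralD}
e^{-1}[\cN]_D=-\tfrac16\cN R_4-\cN_{A\bar B}\big(D_\mu Z^AD^\mu\bar Z^{\bar B}-F^A\bar F^{\bar B}\big),\qquad
D_\mu Z^A=(\pa_\mu-ir_AA_\mu)Z^A .
\end{equation}
We suppress the standard couplings to brane vector multiplets. For a function $P(L,Z,\bar Z)$ that also contains linear multiplets,
\begin{align}\label{comp}
e^{-1}[P]_D={}&-\tfrac16(P-L^IP_I)R_4-P_{i\bar\jmath}\big(D_\mu Z^iD^\mu\bar Z^{\bar\jmath}-F^i\bar F^{\bar\jmath}\big)\nonumber\\
&+\tfrac14P_{IJ}\big(\pa_\mu L^I\pa^\mu L^J-h^I_\mu h^{J\mu}\big)+h^{I\mu}\,\im\big(P_{Ii}D_\mu Z^i\big),
\end{align}
with $\nabla^\mu h^I_\mu=0$.

To derive this, apply eq.~\eqref{chiralD} to the Legendre transform $\cN=P-L^I(T_I+\bar T_I)$, where $P_I=T_I+\bar T_I$. Let $P^{IJ}$ be the inverse of $P_{IJ}$. The metric of $\cN$ is
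\begin{equation}
P_{i\bar\jmath}\,dZ^id\bar Z^{\bar\jmath}-P^{IJ}\theta_I\bar\theta_J,\qquad\theta_I=dT_I-P_{Ii}\,dZ^i,\qquad{\rm Re}\,\theta_I=\tfrac12P_{IJ}\,dL^J .
\end{equation}
In the Lagrangian, replace $P^{IJ}\,\im\theta_I\,\im\theta_J$ by the equivalent expression $-\frac14P_{IJ}h^Ih^J-h^I\,\im\theta_I$. The field $\im T_I$ then imposes conservation of $h^I$, and eliminating $F^{T_I}$ leaves eq.~\eqref{comp}. Both sides of eq.~\eqref{comp} are linear in $P$, so it also holds when $P_{IJ}$ is degenerate.

With $\sigma_p(k)$ the sum of the $p$-th powers of the divisors of $k$,
\begin{equation}
E_2=1-24\sum_{k\geq1}\sigma_1(k)e^{-2\pi k\tau},\qquad E_4=1+240\sum_{k\geq1}\sigma_3(k)e^{-2\pi k\tau}.
\end{equation}
A prime denotes $d/d\tau$. We use the classical identities
\begin{equation}\label{ram}
\pa_\tau\log\eta(i\tau)=-\frac{\pi}{12}E_2,\qquad E_2'=-\frac\pi6\big(E_2^2-E_4\big).
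\end{equation}

\begin{thebibliography}{99}
\bibitem{rs} L.~Randall and R.~Sundrum, hep-th/9810155; M.~A.~Luty and R.~Sundrum, hep-th/9910202.
\bibitem{adgt} A.~Anisimov, M.~Dine, M.~Graesser and S.~Thomas, hep-th/0111235; hep-th/0201256.
\bibitem{kms} S.~Kachru, L.~McAllister and R.~Sundrum, hep-th/0703105.
\bibitem{fll} A.~Falkowski, H.~M.~Lee and C.~L\"udeling, hep-th/0504091.
\bibitem{lee} H.~M.~Lee and A.~Papazoglou, arXiv:0710.4319; H.~M.~Lee, arXiv:0803.2683.
\bibitem{ps} S.~L.~Parameswaran and J.~Schmidt, arXiv:1008.3832.
\bibitem{abe} H.~Abe, S.~Aoki and Y.~Sakamura, arXiv:1708.09106; H.~Abe, S.~Aoki, S.~Imai and Y.~Sakamura, arXiv:1807.04495.
\bibitem{dgkl} G.~A.~Diamandis, B.~C.~Georgalas, P.~Kouroumalou and A.~B.~Lahanas, arXiv:1312.7410.
\bibitem{fived} F.~Paccetti Correia, M.~G.~Schmidt and Z.~Tavartkiladze, hep-th/0602173; C.~Andrey and C.~A.~Scrucca, arXiv:1104.4061.
\bibitem{romans} L.~J.~Romans, Nucl.\ Phys.\ B {\bf 276} (1986) 71.
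\bibitem{dlt} G.~Dall'Agata, K.~Lechner and M.~Tonin, hep-th/9710127, eqs.~(5.6)--(5.11) and (5.27).
\bibitem{gsw} S.~J.~Gates, K.~S.~Stelle and P.~C.~West, Nucl.\ Phys.\ B {\bf 169} (1980) 347; I.~L.~Buchbinder and S.~M.~Kuzenko, {\it Ideas and Methods of Supersymmetry and Supergravity} (IOP, 1998).
\bibitem{bgg} P.~Bin\'etruy, G.~Girardi and R.~Grimm, Phys.\ Rept.\ {\bf 343} (2001) 255.
\bibitem{gw} W.~D.~Goldberger and M.~B.~Wise, hep-th/0104170.
\bibitem{offshell} E.~Bergshoeff, E.~Sezgin and A.~Van Proeyen, Nucl.\ Phys.\ B {\bf 264} (1986) 653; F.~Coomans and A.~Van Proeyen, arXiv:1101.2403; D.~Butter, S.~M.~Kuzenko, J.~Novak and S.~Theisen, arXiv:1606.02921.
\bibitem{dght} S.~Deser, A.~Gomberoff, M.~Henneaux and C.~Teitelboim, Phys.\ Lett.\ B {\bf 400} (1997) 80.
\bibitem{mp} E.~A.~Mirabelli and M.~E.~Peskin, hep-th/9712214.
\bibitem{il} L.~E.~Ib\'a\~nez and D.~L\"ust, Nucl.\ Phys.\ B {\bf 382} (1992) 305.
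\bibitem{kl93} V.~S.~Kaplunovsky and J.~Louis, Phys.\ Lett.\ B {\bf 306} (1993) 269.
\bibitem{strong} R.~Kallosh and A.~Linde, hep-th/0411011; E.~Dudas, A.~Linde, Y.~Mambrini, A.~Mustafayev and K.~A.~Olive, arXiv:1209.0499.
\bibitem{sagnotti} A.~Sagnotti, Phys.\ Lett.\ B {\bf 294} (1992) 196.
\bibitem{filq} A.~Font, L.~E.~Ib\'a\~nez, D.~L\"ust and F.~Quevedo, Phys.\ Lett.\ B {\bf 245} (1990) 401.
\bibitem{fvp} D.~Z.~Freedman and A.~Van Proeyen, {\it Supergravity} (Cambridge University Press, 2012), Chapter 17.
\end{thebibliography}
\end{document}
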